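\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\so}{{\mathbb S}^1}
\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{A short proof of the energy expansion for the anisotropic Ginzburg-Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}

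\begin{document}
\maketitle

\begin{abstract}
Golovaty, Mironescu, and Sternberg proved that the least anisotropic Ginzburg-Landau energy with a Dirichlet datum of degree $-D<0$ equals $K\ln(1/\ve)+o(\ln(1/\ve))$, with $K$ determined by $D$ and the elastic constants. We give a short, self-contained proof of their theorem. It also improves the remainder to $O(1)$.
\end{abstract}

\section{Introduction}
\blfootnote{Keywords: Anisotropic Ginzburg-Landau, Vortex, Energy expansion}
\blfootnote{MSC 2020 classification: 35B25, 35J50, 35Q56}

By the work of Bethuel, Brezis, and H\'elein \cite{bbh}, a boundary datum of degree $d$ forces a Ginzburg-Landau energy $\pi|d|\ln(1/\ve)+O(1)$. In models of liquid crystals, the Dirichlet integral gives way to an elastic energy that weighs divergence and curl differently. The cost of a vortex then depends on the sign of its degree. Moreover, the maximum principle is no longer available, and the energy no longer splits into a contribution of the modulus and one of the phase.

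\smallskip
Colbert-Kelly and Phillips \cite{ckp} treated data of positive degree. For negative degrees, Kowalczyk, Lamy, and Smyrnelis \cite{kls} studied entire solutions, and Contreras and Lamy \cite{cl} studied $\so$-valued maps on annuli. The leading term of the minimal energy was found by Golovaty, Mironescu, and Sternberg \cite[Theorem 13.2]{gms}, with a coefficient defined through minimization problems on annuli. Venkatraman \cite{ven} recently computed this coefficient by a calibration. His application to bounded domains takes the expansion itself from \cite{gms}, with its $o(\ln(1/\ve))$ remainder.

\smallskip
The purpose of this paper is to prove the expansion directly, with a bounded remainder. We first fix the setting, which is that of \cite{gms}.

\subsection{The problem}

Let $\Om\subset\R^2\sim\CC$ be smooth, bounded, and simply connected. Let $g\in C^\infty(\partial\Om;\so)$ have degree $-D\neq0$. The case considered in \cite{gms} is $D>0$, but the sign plays no role in our proof. For $K_1,K_3>0$ and $\ve>0$, set
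\begin{gather*}
e_0(u):=\frac{K_1}2(\dv u)^2+\frac{K_3}2(\curl u)^2,\qquad E_0(u,\omega):=\int_\omega e_0(u),\qquad E_0(u):=E_0(u,\Om),\\
E_\ve(u):=E_0(u)+\frac1{4\ve^2}\int_\Om(1-|u|^2)^2,\qquad m_\ve:=\min\{E_\ve(u);\ u\in H^1_g\},
\end{gather*}
where $H^1_g$ consists of the maps in $H^1(\Om;\CC)$ with trace $g$. After multiplying the energy and $\ve$ by constants, and replacing $u$ with $\imath u$ if necessary, we have
\begin{equation*}
K_1=1+\delta,\qquad K_3=1-\delta,\qquad 0\le\delta<1.
\end{equation*}
Unless otherwise stated, $C$ denotes a positive constant depending only on $\delta$, $\Om$, and $g$.

\subsection{The main results}

Let $C^d_\delta$ be the least elastic energy of an $\so$-valued map of degree $d$ on an annulus of radii $R_1<R_2$, divided by $\ln(R_2/R_1)$, in the limit $R_2/R_1\to\infty$. Let $K(\delta,-D)$ be the least value of $\sum_jC^{d_j}_\delta$ among finite families of integers with sum $-D$. We prove (Theorem \ref{main}) that, for all $\delta$, $\Om$, and $g$ as above,
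\begin{equation*}
m_\ve=K(\delta,-D)\ln\frac1\ve+O(1)\quad\text{as }\ve\to0.
\end{equation*}
As a consequence, the potential term of minimizers is bounded, whether or not $\Om$ is star-shaped (Corollary \ref{pot}).

\smallskip
The difficulty is the lower bound. Its proof in \cite{gms} goes through Pohozaev identities, pointwise bounds on $u$ and its derivatives, and nested families of bad discs extracted along subsequences. It is carried out first in star-shaped domains and then transferred to general ones. We argue instead by induction from $2\ve$ to $\ve$. If $m_\ve-m_{2\ve}\ge K(\delta,-D)\ln2$, the bound at $2\ve$ implies the bound at $\ve$. If not, testing $E_{2\ve}$ with a minimizer of $E_\ve$ shows that the potential term of this minimizer is bounded. In that case, a single global $H^2$ estimate lets us replace the minimizer, at bounded cost, with a map that is $\so$-valued outside boundedly many discs of radius $\ve$ (Lemma \ref{proj}). The energy of such a map is estimated on boundedly many disjoint annuli (Lemmas \ref{ann} and \ref{holes}).

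\smallskip
Several ingredients have earlier sources. Controlling the potential term through the dependence of the minimal energy on $\ve$ is an idea of Struwe \cite{struwe1,struwe2} and of del Pino and Felmer \cite{dpf1,dpf2}. In \cite{gms} it is applied once a lower bound is known; here it serves to prove that bound. Combining the $H^2$ estimate with the Gagliardo-Nirenberg inequality in order to compare $u$ with $u/|u|$ is taken from \cite[Lemmas 4.9 and 12.5]{gms}. We observe that the same two inequalities also give the number of bad discs and the $L^\infty$ bound, which is obtained by local elliptic estimates in \cite{bcs,gms}. Counting bad discs with the potential term goes back to \cite{bbh}. The interpolation of phases in Lemma \ref{ann} and the grouping of discs by scales in Lemma \ref{holes} are quantitative forms of arguments in \cite[Sections 11 and 13]{gms}. The grouping is also related to the ball constructions of Jerrard \cite{jer} and Sandier \cite{san}. Constants of the same type as $K(\delta,-D)$ occur in the core-radius analysis of \cite{abcdp}, and an annulus estimate with bounded error is proved, by a different method, in \cite[Theorem 1.1]{ven}.

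\smallskip
The proof uses no result from these works, only the textbook facts recalled in Section \ref{prel}. We do not revisit the other results of \cite{gms}, such as $\eta$-ellipticity or the degrees and locations of the bad discs for small $\delta$.

\section{Preliminaries}
\label{prel}

Expanding the squares gives
\begin{equation}
\label{dens}
e_0(u)=\frac{1-\delta}2|\na u|^2+\delta(\dv u)^2+(1-\delta)\det\na u.
\end{equation}
If $w$ is an $\so$-valued $H^1$ map, then $\det\na w=0$, so that $(\dv w)^2+(\curl w)^2=|\na w|^2$ and
\begin{equation}
\label{equiv}
\frac{1-\delta}2|\na w|^2\le e_0(w)\le|\na w|^2.
\end{equation}

The integral of $\det\na u$ is constant on $H^1_g$. Hence, by \eqref{dens}, $m_\ve$ is attained, and minimizers solve
\begin{equation}
\label{EL}
\LL u=\ve^{-2}(1-|u|^2)u,\qquad\text{where }\LL:=-(1-\delta)\Delta-2\delta\,\na\dv.
\end{equation}
For the same reason, an integration by parts yields
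\begin{equation}
\label{diff}
E_0(w)-E_0(u)=\frac12\int_\Om(w-u)\cdot\LL(w+u),\qquad\forall\,u,w\in H^1_g\cap H^2(\Om).
\end{equation}

We need four standard facts.
\begin{enumerate}
\item ($H^2$ regularity for strongly elliptic systems \cite[Chapter 4]{gm}.) If $u\in H^1_g$ and $\LL u\in L^2(\Om)$, then $u\in H^2(\Om)$ and
\begin{equation}
\label{H2}
\|u\|_{H^2}\le C(1+\|\LL u\|_2).
\end{equation}
Since $H^1\subset L^6$, it follows that minimizers belong to $H^2(\Om)\subset C(\overline\Om)$.

\item (Gagliardo-Nirenberg inequality \cite{nir}.) If $u\in H^2(\Om)$, then
\begin{equation}
\label{GN}
\|\na u\|_4^2\le C\|u\|_\infty\|u\|_{H^2}.
\end{equation}

\item (The embedding $W^{1,4}\subset C^0$ on the unit disc, rescaled.) If $f\in W^{1,4}(\R^2)$, $x\in\R^2$, and $r>0$, then
\begin{equation}
\label{morrey}
|f(x)|^4\le C\int_{B_r(x)}\left(r^2|\na f|^4+r^{-2}|f|^4\right).
\end{equation}

\item (Lifting \cite{bm}.) Let $A$ be an annulus, with polar angle $\theta$. Every $w\in H^1(A;\so)$ can be written $w=e^{\imath(d\theta+\psi)}$ with $d\in\Z$ and $\psi\in H^1(A;\R)$. The integer $d$, called the degree of $w$, is the degree of its trace on each concentric circle in $\overline A$.
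\end{enumerate}

\section{A priori estimates and bad discs}

This section contains our only use of the equation \eqref{EL}. {\it Here, constants may also depend on the number $\Lambda$ in \eqref{hyp}.}

\begin{lemma}
\label{proj}
Let $0<\ve<1$, and let $u$ be a minimizer of $E_\ve$ in $H^1_g$ such that
\begin{equation}
\label{hyp}
\int_\Om(1-|u|^2)^2\le\Lambda\ve^2.
\end{equation}
Then there exist a set $X\subset\Om$ with at most $C$ points and a map $w\in H^1_g\cap C(\overline\Om)$ such that
\begin{equation*}
|w|=1\ \text{ in }\Om\setminus\bigcup_{x\in X}B_\ve(x)\qquad\text{and}\qquad E_0(w)\le E_0(u)+C.
\end{equation*}
\end{lemma}

\begin{proof}
Set $M:=\|u\|_\infty\in[1,\infty)$. From \eqref{EL}, \eqref{H2}, and \eqref{hyp}, and then from \eqref{GN}, we get
\begin{equation}
\label{a1}
\|u\|_{H^2}\le CM/\ve,\qquad\|\na u\|_4^2\le CM^2/\ve.
\end{equation}
The function $f:=|u|-1$ vanishes on $\partial\Om$, so its extension by zero lies in $W^{1,4}(\R^2)$. In $\Om$ we have $|\na f|\le|\na u|$ and $f^4\le(1-|u|^2)^2$. Therefore, whenever the discs $B_r(x_i)$ are disjoint, \eqref{morrey}, \eqref{hyp}, and \eqref{a1} give
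\begin{equation}
\label{a2}
\sum_if(x_i)^4\le C\left(\frac{r^2M^4}{\ve^2}+\frac{\ve^2}{r^2}\right).
\end{equation}

We use \eqref{a2} twice. First, take $r=\ve/M$ and one point at which $|u|=M$. This gives $(M-1)^4\le CM^2$, whence $M\le C$. Next, take $r=\ve/2$. We find that a subset of $\{|u|\le1/2\}$ with mutual distances $\ge\ve$ has at most $C$ points. Let $X$ be a maximal such subset. The ``bad discs'' $B_\ve(x)$, $x\in X$, then cover $\{|u|\le1/2\}$.

\smallskip
Fix a smooth map $\Pi:\CC\to\CC$ with $\Pi(z)=z/|z|$ for $|z|\ge1/2$, and set $w:=\Pi\circ u$. Then $w\in H^1_g\cap H^2(\Om)$, and $|w|=1$ outside the bad discs. The derivatives $D\Pi$ and $D^2\Pi$ are bounded, and $|\Pi(z)-z|\le C\,|1-|z|^2|$ for all $z$. Thus, by \eqref{hyp} and \eqref{a1},
\begin{equation*}
\|w-u\|_2\le C\ve,\qquad\|\LL(w+u)\|_2\le C\left(\|D^2u\|_2+\|\na u\|_4^2\right)\le C/\ve.
\end{equation*}
By \eqref{diff} and the Cauchy-Schwarz inequality, $E_0(w)-E_0(u)\le C$.
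\end{proof}

\section{Two minimization problems on an annulus}

The {\it modulus} of an annulus $A$ of radii $R_1<R_2$ is $T:=\ln(R_2/R_1)$. For $d\in\Z$, consider the free and the pinned problems
\begin{gather*}
F_d(T):=\inf\{E_0(w,A);\ w\in H^1(A;\so)\text{ of degree }d\},\\
P_d(T):=\inf\{E_0(w,A);\ w\in H^1(A;\so),\ w=e^{\imath d\theta}\text{ on }\partial A\}.
\end{gather*}
They depend on $A$ only through $T$, because $E_0$ is invariant under translations and dilations.

\begin{lemma}
\label{ann}
There exist a constant $c=c(\delta)>0$ and numbers $C^d_\delta\ge(1-\delta)\pi d^2$ such that
\begin{equation}
\label{b1}
C^d_\delta\,T-cd^2\le F_d(T)\le P_d(T)\le C^d_\delta\,T+cd^2,\qquad\forall\,d\in\Z,\ \forall\,T>0.
\end{equation}
In particular, with $T_0:=c/((1-\delta)\pi)$, which is independent of $d$,
\begin{equation}
\label{b2}
F_d(T)\ge C^d_\delta\,(T-T_0).
\end{equation}
\end{lemma}

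\begin{rema}
\label{same}
In \cite{gms}, $C^d_\delta$ is defined as the limit of $\tilde I/T$ as $T\to\infty$. There, $\tilde I$ is the minimum of $E_0(w,A)$ among the $\so$-valued maps of degree $d$ for which the mean of $|w_\theta|^2$ on each boundary circle does not exceed a given constant $\ge d^2$. Since $F_d(T)\le\tilde I\le P_d(T)$, \eqref{b1} shows that this limit exists and equals our $C^d_\delta$.
\end{rema}

\begin{proof}[Proof of Lemma \ref{ann}]
For $d=0$ we have $F_0=P_0=0$ and we take $C^0_\delta=0$. Let $d\ne0$. In this proof, $c$ denotes constants depending only on $\delta$.

\smallskip
We use the conformal coordinates $x=e^{s+\imath\theta}$. For $w=e^{\imath(d\theta+\psi)}$, we have
\begin{equation}
\label{b3}
\int_{\{a<s<b\}}|\na w|^2\,dx=\int_a^b\left(2\pi d^2+\int_0^{2\pi}(\psi_s^2+\psi_\theta^2)\,d\theta\right)ds.
\end{equation}
By \eqref{equiv}, the map $e^{\imath d\theta}$ has energy at most $2\pi d^2$ per unit length in $s$, and
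\begin{equation}
\label{b4}
(1-\delta)\pi d^2\,T\le F_d(T)\le P_d(T)\le2\pi d^2\,T.
\end{equation}

\noindent
{\it Step 1. Pinning has a bounded cost.} We claim that
\begin{equation}
\label{b5}
P_d(T+2)\le F_d(T)+cd^2,\qquad\forall\,T>0.
\end{equation}
Let $w=e^{\imath(d\theta+\psi)}$ on $A=\{0<s<T\}$. By density, we may take $\psi$ smooth on $\overline A$. Call $s\in[0,T]$ {\it good} if
\begin{equation*}
\int_0^{2\pi}\psi_\theta(s,\theta)^2\,d\theta\le\frac{4\pi d^2}{1-\delta}.
\end{equation*}
On an interval without good points, $w$ has energy at least $2\pi d^2$ per unit length, by \eqref{equiv} and \eqref{b3}. If no point is good, \eqref{b4} thus gives $P_d(T+2)\le E_0(w,A)+4\pi d^2$.

Otherwise, let $a\le b$ be the first and the last good point. For $t\in\{a,b\}$, let $\varphi^t$ be $\psi(t,\cdot)$ minus a multiple of $2\pi$, chosen so that $|\varphi^t(0)|\le\pi$. As $t$ is good and $|d|\ge1$, we have $\|\varphi^t\|^2_{H^1(0,2\pi)}\le cd^2$. Define a competitor for $P_d(T+2)$ on $\{-1<s<T+1\}$ by
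\begin{equation*}
\widetilde w:=\begin{cases}
w,&\text{if }a\le s\le b,\\
\exp\big(\imath(d\theta+(s-a+1)\varphi^a)\big),&\text{if }a-1\le s\le a,\\
\exp\big(\imath(d\theta+(b+1-s)\varphi^b)\big),&\text{if }b\le s\le b+1,\\
e^{\imath d\theta},&\text{otherwise.}
\end{cases}
\end{equation*}
By \eqref{equiv} and \eqref{b3}, the two transition layers have energy at most $cd^2$. The last region has total length $a+(T-b)$, so its energy is at most that of $w$ on $\{0<s<a\}\cup\{b<s<T\}$. Hence $P_d(T+2)\le E_0(w,A)+cd^2$, and \eqref{b5} follows.

\smallskip
\noindent
{\it Step 2. Linear growth.} Glue $n$ dilated copies of a competitor for $P_d(S)$. The resulting annulus contains $\lfloor nS/T\rfloor$ disjoint concentric annuli of modulus $T$, so that $\lfloor nS/T\rfloor F_d(T)\le nP_d(S)$. Letting $n\to\infty$, we obtain $F_d(T)/T\le P_d(S)/S$ for all $S,T>0$. Thus $C^d_\delta:=\sup_TF_d(T)/T$ satisfies
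\begin{equation*}
F_d(T)\le C^d_\delta\,T\le P_d(T),\qquad\forall\,T>0,
\end{equation*}
and $C^d_\delta\ge(1-\delta)\pi d^2$ by \eqref{b4}. Together with \eqref{b5}, this gives the first inequality in \eqref{b1}, and also the last one when $T>2$. When $T\le2$, the last one follows from \eqref{b4}, provided we take $c\ge4\pi$.
\end{proof}

\section{Asymptotic expansion of the energy}

Set
\begin{equation}
\label{K}
K=K(\delta,-D):=\min\Big\{\sum_{j=1}^nC^{d_j}_\delta;\ n\ge1,\ d_j\in\Z,\ \sum_{j=1}^nd_j=-D\Big\}.
\end{equation}
The minimum exists. Indeed, zero degrees may be discarded, and, since $C^d_\delta\ge(1-\delta)\pi d^2$, only finitely many families of non-zero degrees have a cost below a given bound. By Remark \ref{same}, $K$ is the constant of \cite[Theorem 13.2]{gms}, so that theorem is contained in the following one.

\begin{theo}
\label{main}
Let $0\le\delta<1$. There exists $C=C(\delta,\Om,g)$ such that
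\begin{equation*}
\left|m_\ve-K(\delta,-D)\ln\frac1\ve\right|\le C,\qquad\forall\,0<\ve<1.
\end{equation*}
\end{theo}

We first prove the lower bound for maps like those produced by Lemma \ref{proj}.

\begin{lemma}
\label{holes}
Let $0<\ve<1$, and let $X\subset\Om$ have $N$ points. If $w\in H^1_g\cap C(\overline\Om)$ satisfies $|w|=1$ in $\Om\setminus\bigcup_{x\in X}B_\ve(x)$, then
\begin{equation*}
E_0(w)\ge K\ln\frac1\ve-C(N^2+1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\theta$ be the polar angle about a fixed point of $\Om$, and write $g=e^{\imath(-D\theta+\chi)}$ on $\partial\Om$, with $\chi\in C_c^\infty(\R^2;\R)$. Extend $w$ to $\R^2\setminus\Om$ by this formula. The extended map is continuous and has degree $-D$ on large circles. With $U:=\{\dist(\cdot,\Om)<1\}$, it satisfies $E_0(w,U)\le E_0(w,\Om)+C$.

\smallskip
Let $\ve=r_0<r_1<\dots<r_p=1$ be the list consisting of $\ve$, $1$, and the distances between points of $X$ that lie in $(\ve,1)$. Then $p\le N^2+1$. Set
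\begin{equation*}
\ell_k:=\ln\frac{r_{k+1}}{4r_k},\qquad0\le k<p.
\end{equation*}

Fix $k$ such that $\ell_k>T_0$; in particular, $r_{k+1}>4r_k$. Choose a maximal subset $Y_k\subset X$ with mutual distances $\ge r_{k+1}$. No distance between points of $X$ lies in $(r_k,r_{k+1})$, so each point of $X$ is at distance $\le r_k$ from $Y_k$. Hence the discs $B_{2r_k}(y)$, $y\in Y_k$, cover all the discs $B_\ve(x)$, $x\in X$, while the larger discs $B_{r_{k+1}/2}(y)$ are disjoint. Consequently, $w$ is $\so$-valued on the disjoint annuli
\begin{equation*}
A_{k,y}:=\{z;\ 2r_k<|z-y|<r_{k+1}/2\}\subset U,\qquad y\in Y_k,
\end{equation*}
and its degrees on them add up to $-D$. These annuli have modulus $\ell_k$, so \eqref{b2} and \eqref{K} give
\begin{equation}
\label{c1}
\sum_{y\in Y_k}E_0(w,A_{k,y})\ge K(\ell_k-T_0).
\end{equation}

If $z\in A_{k,y}$, then $\dist(z,Y_k)>2r_k$, and therefore $r_k<\dist(z,X)<r_{k+1}$. So annuli with different indices $k$ are disjoint as well. We sum \eqref{c1} over the $k$ with $\ell_k>T_0$. Since $e_0\ge0$, and $\ell_k-T_0\le0$ for the other indices, we obtain
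\begin{equation*}
E_0(w,U)\ge K\sum_{k=0}^{p-1}(\ell_k-T_0)=K\ln\frac1\ve-Kp\,(T_0+\ln4).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $h(\ve):=m_\ve-K\ln(1/\ve)$ for $\ve>0$.

\smallskip
\noindent
{\it Upper bound.} Let $d_1,\dots,d_n$ be optimal in \eqref{K}. Fix disjoint closed discs $\overline B_\rho(a_j)\subset\Om$, and let $\theta_j$ be the polar angle about $a_j$. Since $\sum_jd_j=-D$, we may fix a smooth $\so$-valued map on $\overline\Om\setminus\bigcup_jB_\rho(a_j)$ equal to $g$ on $\partial\Om$ and to $e^{\imath d_j\theta_j}$ on $\partial B_\rho(a_j)$.

For $\ve<\rho$, extend this map to each annulus $\{\ve<|x-a_j|<\rho\}$ by a pinned competitor of energy at most $P_{d_j}(\ln(\rho/\ve))+1$. Extend it to $B_\ve(a_j)$ by $\ve^{-1}|x-a_j|e^{\imath d_j\theta_j}$, whose contribution to $E_\ve$ is independent of $\ve$. By \eqref{b1}, we get $h(\ve)\le C$. For $\rho\le\ve<1$, we have $h(\ve)\le m_\ve\le m_\rho$.

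\smallskip
\noindent
{\it Lower bound.} Let $0<\ve<1$, and let $u$ minimize $E_\ve$ in $H^1_g$. The inequality $m_{2\ve}\le E_{2\ve}(u)$ reads
\begin{equation}
\label{key}
\frac3{16\,\ve^2}\int_\Om(1-|u|^2)^2\le m_\ve-m_{2\ve}=K\ln2+h(\ve)-h(2\ve).
\end{equation}
Suppose that $h(\ve)\le h(2\ve)$. Then \eqref{hyp} holds with $\Lambda=\frac{16}3K\ln2$. Applying Lemma \ref{holes} to the map $w$ given by Lemma \ref{proj}, we find that
\begin{equation*}
m_\ve\ge E_0(u)\ge E_0(w)-C\ge K\ln\frac1\ve-C_*,
\end{equation*}
with $C_*=C_*(\delta,\Om,g)>0$. In all cases, therefore,
\begin{equation*}
h(\ve)\ge\min\{h(2\ve),-C_*\},\qquad\forall\,0<\ve<1.
\end{equation*}
Since $h\ge0$ on $[1,\infty)$, induction on $k$ shows that $h\ge-C_*$ on $[2^{-k},\infty)$ for every $k\ge0$.
\end{proof}

Inserting the two bounds on $h$ into \eqref{key}, we obtain the following estimate. In \cite{gms}, it is proved when $\Om$ is strictly star-shaped, or when $D=1$ and $\delta$ is small.

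\begin{coro}
\label{pot}
For $0<\ve<1$, every minimizer $u$ of $E_\ve$ in $H^1_g$ satisfies $\int_\Om(1-|u|^2)^2\le C\ve^2$.
\end{coro}

\begin{rema}
Let $D>0$. When $\delta\le2/(D+2)$, we have $K=DC^{-1}_\delta$ (the superscript being the degree), so Theorem \ref{main} also contains the energy formula of \cite[Theorem 13.1]{gms}. We recall the argument. Testing with $e^{-\imath\theta}$ gives $C^{-1}_\delta\le\pi$. If non-zero integers $d_j$ with sum $-D$ are not all equal to $-1$, then $\sum_jd_j^2=D+\sum_jd_j(d_j+1)\ge D+2$. Their cost is then at least $(1-\delta)\pi(D+2)\ge\pi D\ge DC^{-1}_\delta$.

The preprint \cite{ven} obtains $K=DC^{-1}_\delta$ for every $\delta<1$, together with an explicit value of $C^{-1}_\delta$, denoted there by $\gamma_{-1}(\delta)/2$. Combined with that result, Theorem \ref{main} becomes
\begin{equation*}
m_\ve=\frac D2\,\gamma_{-1}(\delta)\ln\frac1\ve+O(1)\quad\text{as }\ve\to0.
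\end{equation*}
\end{rema}

\end{document}
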